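\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\DeclareMathOperator{\codim}{codim}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\re}{Re}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\begin{document}
\title{Surfaces with maximum symmetry in the 4-sphere}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
For $g>1$, let $OE^4_g$ be the largest order of a finite subgroup of $SO(5)$ that preserves an oriented closed surface of genus $g$ in $S^4$, over all smooth embeddings of the surface. We compute $OE^4_g$ for every $g$.

Apart from nine genera, it is $8(\sqrt g+1)^2$ when $g$ is a square and $8(g+1)$ when it is not. The sharp Hurwitz bound for $S^4$ is therefore $24(g-1)$. If orientations may be reversed, the maximum is $4\,OE^4_g$, with the single exception $g=241$.
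\end{abstract}

\tableofcontents

\section{Introduction}

A surface has more room to be symmetric in the 4-sphere than in the 3-sphere. It no longer separates, a symmetry can turn its normal planes, and there is no Dehn's lemma to simplify it. How much symmetry does this extra room allow? We answer this question for the isometries of the round 4-sphere, in every genus.

Throughout, $\Sigma$ is a closed connected oriented surface of genus $g>1$, smoothly embedded in the unit sphere $S^4\subset\R^5$. It may be knotted. We write $OE^4_g$ for the maximum order of a finite group $G\subset SO(5)$ which preserves some such $\Sigma$ together with its orientation. We write $E^4_g$ for the maximum order of a finite subgroup of $O(5)$ which leaves some such $\Sigma$ invariant as a set. Unlike $S^3$, the 4-sphere admits smooth finite group actions that are not conjugate to orthogonal ones \cite{Gi}. We make no claim about those actions.

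Let $O_g$ be the maximum order of an orientation-preserving finite group action on the abstract surface. Then $8(g+1)\le O_g\le 84(g-1)$. The upper bound is due to Hurwitz. The lower bound is due to Accola and Maclachlan, who also showed that it is the true value for infinitely many $g$ \cite{Ac,Ma}.

Wang, Wang, Zhang and Zimmermann \cite{WWZZ1} determined the maximum order $OE_g$ for surfaces in $S^3$. It is at most $12(g-1)$, and for all but finitely many $g$ it is $4(g+1)$ or $4(\sqrt g+1)^2$. Later papers treat $\R^3$ \cite{WWZZ2}, bordered surfaces \cite{WWZZ3} and the 3-torus \cite{WZ}.

Less is known in higher dimensions. Zimmermann \cite{Zi} gave polynomial bounds for orthogonal actions on graphs in $S^d$. The least dimension of an equivariant embedding has been found for periodic surface maps of large order \cite{WWW} and for some particular actions, such as the one on Klein's quartic \cite{WW}. To our knowledge, neither $OE^4_g$ nor the best constant in a Hurwitz bound for $S^4$ was known.

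\begin{theorem}\label{max}
The numbers $OE^4_g$ are as follows.
\begin{center}
\begin{tabular}{|c|c|}
\hline $OE^4_g$ & $g$\\
\hline $80$ & $5$\\
\hline $120$ & $6$\\
\hline $1152$ & $73$\\
\hline $12(g-1)$ & $11,\ 17,\ 97,\ 121,\ 241,\ 601$\\
\hline $8(\sqrt g+1)^2$ & $g=k^2,\ k\ne 11$\\
\hline $8(g+1)$ & all other $g$\\
\hline
\end{tabular}
\end{center}
\end{theorem}

\begin{theorem}\label{full}
$E^4_g=4\,OE^4_g$ for $g\ne241$, and $E^4_{241}=32(241+1)=7744$.
\end{theorem}

Both theorems come from a list of all orders above the Accola--Maclachlan value.

\begin{theorem}\label{list}
Suppose that a finite group $G\subset SO(5)$ preserves an oriented surface of genus $g>1$ in $S^4$, and that $|G|>8(g+1)$. Then $|G|$ and $g$ appear in the following table, and every entry of the table occurs.
\begin{center}
\begin{tabular}{|c|c|}
\hline $|G|$ & $g$\\
\hline $24(g-1)$ & $6$\\
\hline $20(g-1)$ & $5$\\
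\hline $16(g-1)$ & $73$\\
\hline $12(g-1)$ & $6,\ 9,\ 11,\ 17,\ 25,\ 97,\ 121,\ 241,\ 601$\\
\hline $8(k+1)^2$ & $k^2,\ k\ge2$\\
\hline
\end{tabular}
\end{center}
\end{theorem}

Three consequences stand out. First, $OE^4_g\le24(g-1)$, with equality exactly for $g=2,4,6$. Second, $OE^4_g=O_g$ for infinitely many $g$, so in these genera the embedding costs no symmetry. Third, for $g\ne5$ the maximum is attained by a surface lying in a great 3-sphere, whereas for $g=5$ every group of maximum order acts irreducibly on $\R^5$.

We follow the plan of \cite{WWZZ1}. A large group forces the quotient $\Sigma/G$ to be a sphere with few cone points. One then asks how so small a 2-orbifold can meet the singular graph of a spherical 3-orbifold while carrying the whole group. The projection $SO(4)\to SO(3)\times SO(3)$ is also used there, for the same kind of generation question.

In \cite{WWZZ1}, compressibility excludes spheres with three cone points and describes those with four. That tool is lost in $S^4$, and three cone points do occur. We replace it by a character $\nu$ of $G$ which records the turning of the normal planes. Scott's inequality \cite{Sc}, twisted by $\nu$, produces an invariant great 3-sphere in the main cases. The surface need not lie in this 3-sphere, but its projection still obeys a parity law.

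Section \ref{orb} develops these tools, and Section \ref{groups} recalls what we need about orthogonal groups. Section \ref{strategy} divides the problem into three cases. These are settled in Sections \ref{four} and \ref{three}, where the theorems are proved. The extremal surfaces are described in Section \ref{examples}. No computer calculation is used.

\section{Quotient orbifolds and the normal character}\label{orb}

Until the proof of Theorem \ref{full}, $G\subset SO(5)$ is finite and preserves $\Sigma$ and its orientation. Put $V=\R^5$ and $\zeta_n=e^{2\pi i/n}$.

The fixed set in $S^4$ of a nontrivial element of $G$ is a pair of points or a 2-sphere. In the second case we call the element a \emph{simple rotation}. It turns one plane, its \emph{rotation plane}, and fixes the orthogonal complement. In particular $G$ acts faithfully on $\Sigma$. For $p\in\Sigma$, the stabilizer $G_p$ is cyclic and acts faithfully on $T_p\Sigma$.

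\begin{lemma}\label{nu}
There is a homomorphism $\nu:G\to U(1)$ such that, for every $p\in\Sigma$, each $x\in G_p$ acts on the oriented normal plane at $p$ as multiplication by $\nu(x)$.
\end{lemma}

\begin{proof}
The normal bundle is an oriented $G$-equivariant plane bundle. Its equivariant Thom class gives a class $u\in H^2_G(S^4;\Z)$ whose restriction to $\Sigma$ is the equivariant Euler class. Since $S^4$ is 3-connected,
\[
H^2_G(S^4;\Z)=H^2(BG;\Z)=\operatorname{Hom}(G,U(1)).
\]
Let $\nu$ correspond to $u$. Restricting to $p$ and $G_p$, we see that $\nu|G_p$ and the normal representation at $p$ have the same first Chern class. Hence they are equal.
\end{proof}

We call $\nu$ the \emph{normal character} and put $K=\ker\nu$.

If $\Sigma/G$ is a sphere with cone points of orders $n_1,\dots,n_k$, we say that the action has \emph{type} $(n_1,\dots,n_k)$. Then $G$ has generators $x_1,\dots,x_k$ with product $1$, where $x_i$ generates the stabilizer of a point of $\Sigma$ over the $i$-th cone point and turns its tangent plane through $2\pi/n_i$. By Lemma \ref{nu}, the eigenvalues of $x_i$ on $V$ are
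\begin{equation}\label{eig}
1,\qquad \zeta_{n_i}^{\pm1},\qquad \nu(x_i)^{\pm1}.
\end{equation}
Thus $x_i$ is a simple rotation exactly when $\nu(x_i)=1$.

\begin{lemma}[Scott \cite{Sc}]\label{scott}
Let a finite group $H$ be generated by $x_1,\dots,x_k$ with $x_1\cdots x_k=1$, and let $U$ be a real or complex representation of $H$. Then
\[
\sum_i\codim U^{x_i}\ \ge\ 2\codim U^H .
\]
\end{lemma}

We apply this to $V$ and to $V\otimes\nu^{-1}$. In the second case $U^{x_i}$ is the $\nu(x_i)$-eigenspace of $x_i$, and $U^G$ consists of the vectors on which $G$ acts by $\nu$.

Suppose that a noncyclic subgroup $H\subset G$ fixes a unit vector $e$. Then $H\subset SO(4)$ acts on the equator $S^3=S^4\cap e^\perp$. The singular set $\Gamma$ of the orbifold $S^3/H$ is a trivalent graph, possibly with circle components. Each edge is labelled by the order of its cyclic stabilizer, and the vertices have noncyclic stabilizers.

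The surface misses $\pm e$, because its points have cyclic stabilizers. Projection along meridians therefore gives a map $f:\Sigma/H\to S^3/H$, which need not be injective.

\begin{lemma}[Parity]\label{parity}
The set $f^{-1}(\Gamma)$ consists of the cone points of $\Sigma/H$, and a cone point of order $n$ is mapped into an edge labelled $n$. The number of cone points mapped into any cycle of $\Gamma$ is even.
\end{lemma}

\begin{proof}
The projection $S^4\setminus\{\pm e\}\to S^3$ preserves stabilizers in $H$, which gives the first statement.

If $p\in\Sigma$ has nontrivial stabilizer in $H$, this stabilizer fixes $p$ and $e$, so it consists of simple rotations. Their rotation plane is $T_p\Sigma$, and it projects isomorphically onto the normal plane of their axis in $S^3$. So $f$ is transverse to $\Gamma$. The underlying space of $S^3/H$ is a closed orientable 3-manifold with finite fundamental group \cite{Ar}. In such a manifold, a closed oriented surface has intersection number zero with every cycle.
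\end{proof}

\begin{corollary}\label{theta}
Let $H\subset G$ be noncyclic.

(1) If $H$ fixes a plane of $V$ pointwise, then $\Gamma$ is a theta graph whose labels form a spherical triple. The numbers of cone points on its three edges are congruent modulo $2$.

(2) If $H\subset K$, then $\Sigma/H$ is not a sphere with three cone points.
\end{corollary}

\begin{proof}
In (1), $H\subset SO(3)$, and $S^3/H$ is the suspension of a spherical 2-orbifold with three cone points. Any two edges of $\Gamma$ form a cycle.

If (2) fails, $H$ is generated by three simple rotations with product $1$. Lemma \ref{scott} gives $\codim V^H\le3$, so (1) applies and each edge receives exactly one cone point. Then $\Sigma/H$ is spherical, contrary to $g>1$.
\end{proof}

Let $\mu$ be minus the orbifold Euler characteristic of $\Sigma/G$, so that $2g-2=\mu|G|$.

\begin{lemma}\label{types}
Suppose $|G|>8(g+1)$. Then $G$ has no cyclic subgroup of index at most $2$, and
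\begin{equation}\label{big}
(1-4\mu)\,|G|>16 .
\end{equation}
The type of the action is $(2,2,2,3)$ or one of
\[
\begin{gathered}
(2,3,n),\ n\ge7;\qquad (2,4,n),\ n\ge5;\qquad (2,5,n),\ 5\le n\le19;\\
(2,6,n),\ 6\le n\le11;\qquad (2,7,n),\ 7\le n\le9;\\
(3,3,n),\ 4\le n\le11;\qquad (3,4,4);\qquad(3,4,5).
\end{gathered}
\]
\end{lemma}

\begin{proof}
By Wiman's theorem \cite{Wi}, a cyclic subgroup has order at most $4g+2$. Inequality (\ref{big}) restates the hypothesis. It forces $\mu<1/4$, and the orientable hyperbolic 2-orbifolds with $\mu<1/4$ are those listed.
\end{proof}

\section{Finite subgroups of $SO(4)$ and $SO(5)$}\label{groups}

A reference for the facts about $O(4)$ below is \cite{CS}. Identify $\R^4$ with the quaternions. The elements of $SO(4)$ are the maps $v\mapsto lvr^{-1}$ with $|l|=|r|=1$. This gives a homomorphism $SO(4)\to SO(3)\times SO(3)$ with kernel $\{\pm1\}$. It sends a simple rotation through $\theta$ to a pair of rotations through $\theta$.

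For a finite group $H\subset SO(4)$, let $\bar H$ be its image and let $L,R\subset SO(3)$ be the two projections of $\bar H$. Each of $L$ and $R$ is cyclic, dihedral or \emph{polyhedral}, that is, $A_4$, $S_4$ or $A_5$. We write $D_n$ for the dihedral group of order $2n$. By Goursat's lemma, $\bar H$ is the fibre product of $L$ and $R$ over a common quotient $F$, so $|\bar H|=|L||R|/|F|$.

\begin{lemma}\label{quat}
If $L$ is polyhedral and $F$ is a proper quotient of $L$, then $H$ contains the left multiplications by a quaternion group of order $8$. In particular $-1\in H$ and $|H|=2|L||R|/|F|$. The same holds for $R$ and right multiplications.
\end{lemma}

\begin{proof}
The kernel of $L\to F$ contains a Klein four-group. For each involution $l$ in this group, $(l,1)\in\bar H$. Its lifts are the left multiplications by two opposite imaginary unit quaternions, and their square is $-1$.
\end{proof}

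An element of $O(4)\setminus SO(4)$ has the form $h(v)=l\bar vr^{-1}$. Conjugation by $h$ interchanges the two factors $SO(3)$. The eigenvalues of $h$ are $1,-1,e^{\pm i\theta}$, and
\begin{equation}\label{trace}
\tr h=2\cos\theta=-2\re(lr),\qquad h^2(v)=(lr)\,v\,(rl)^{-1}.
\end{equation}
If $\theta=0$ then $h$ is a reflection, and if $\theta=\pi$ then $-h$ is a reflection.

In dimension five we need only the following result.

\begin{theorem}[see \cite{MZ}]\label{so5}
A finite subgroup of $SO(5)$ which acts irreducibly on $\R^5$ is isomorphic to $A_5$, $S_5$, $A_6$, $S_6$, or a subgroup of $\Z_2^4\rtimes S_5$, the Weyl group of the root system of type $D$ and rank five.
\end{theorem}

\section{Strategy for finding $OE^4_g$}\label{strategy}

Example \ref{milnor} shows that $OE^4_g\ge8(g+1)$ for every $g$. So only the following actions matter.

\begin{definition}
The action of $G$ on $(S^4,\Sigma)$ is \emph{large} if $|G|>8(g+1)$.
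\end{definition}

We sort large actions by their type and by the order of $\nu$. For a type with three cone points we call the generators $x,y,z$. Any two of them generate $G$, and their product is conjugate to the inverse of the third.

\begin{proposition}\label{cases}
A large action falls into one of three cases.

(A) The type is $(2,2,2,3)$, and $\nu^2=1$.

(B) We have $\nu(x)=1$ and $\nu(y)=\nu(z)=-1$. The orders $(r,2a,2b)$ of $x,y,z$ are $(2,4,2b)$ with $b\ge3$, or $(2,6,2b)$ with $3\le b\le5$, or $(3,4,4)$. The action of $K$ has type $(r,r,a,b)$.

(C) There are three cone points, and $\nu$ has order at least $3$.
\end{proposition}

\begin{proof}
For type $(2,2,2,3)$ the group is generated by involutions, so $\nu^2=1$. Otherwise there are three cone points, and $\nu\ne1$ by Lemma \ref{types} and Corollary \ref{theta}(2).

Suppose $\nu$ has order $2$. It equals $-1$ on exactly two generators, of orders $2a\le2b$ say. Then $\Sigma/K$ is the double cover of $\Sigma/G$ branched over the two corresponding points, so it has type $(r,r,a,b)$, with any entry $1$ omitted. It is hyperbolic and $K$ is noncyclic, so Corollary \ref{theta}(2) gives $a\ge2$. The list in Lemma \ref{types} leaves the stated orders.
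\end{proof}

In Cases (A) and (B), Lemma \ref{scott} will place $K$ in $SO(4)$. We then go through the possible groups $L$, $R$ and $F$, and discard the unwanted ones by looking at the orbifold $S^3/K$. In Case (C), the fact that points of $\Sigma$ have cyclic stabilizers excludes the reducible groups, and only one irreducible group survives.

\section{List of large actions with four cone points}\label{four}

\begin{proposition}\label{A}
In Case (A), $|G|=12(g-1)$ and
\[
g\in\{6,9,11,17,25,97,121,241,601\}.
\]
If $g=241$, then $G\subset SO(4)$ and $\{L,R\}=\{S_4,A_5\}$.
\end{proposition}

\begin{proof}
Here $\mu=1/6$, so $|G|=12(g-1)$, and $|G|>48$ by (\ref{big}).

\emph{Suppose $\nu\ne1$.} Then $\nu=-1$ on exactly two of the three involutions, and $K$ has type $(2,2,3,3)$. By (\ref{eig}), the fixed spaces of the four generators in $V\otimes\nu$ have codimensions $1,1,2,2$. By Lemma \ref{scott}, $G$ acts by $\nu$ on some plane. Hence $K\subset SO(3)$.

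If $K$ is cyclic or dihedral, its elements of order $3$ generate a normal subgroup of order $3$. The quotient has order at most $2$, so $|K|\le6$. Since $|K|>24$, we must have $K\cong A_5$ and $g=11$.

\emph{Suppose $\nu=1$.} The four generators are simple rotations, so $\codim V^G\le4$ by Lemma \ref{scott}. Thus $G\subset SO(4)$. Each of $L$ and $R$ is generated by three half-turns whose product has order $3$.

Such a group is not cyclic and is not $A_4$. If it is dihedral, its quotient by the subgroup of order $3$ is generated by three involutions with product $1$, so the group has order at most $12$. It is not $D_3$, where a product of three involutions is an involution. Therefore
\[
L,R\in\{D_6,S_4,A_5\}.
\]

If $L=R=D_6$, then $G$ has a normal Sylow 3-subgroup of order at most $9$. The quotient again has order at most $4$, so $|G|\le36$, which is too small. The abelianization of $G$ has order at most $4$, so $\bar G$ is not $D_6\times S_4$. Up to exchanging $L$ and $R$, Lemma \ref{quat} now leaves the following possibilities.

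\begin{center}
\begin{tabular}{|c|c|c|c|}
\hline $L,R$ & $F$ & $|G|$ & $g$\\
\hline $D_6,S_4$ & $\Z_2;\ S_3$ & $288;\ 96$ & $25;\ 9$\\
\hline $D_6,A_5$ & $1$ & $1440$ & $121$\\
\hline $S_4,A_5$ & $1$ & $2880$ & $241$\\
\hline $S_4,S_4$ & $1;\ \Z_2;\ S_3$ & $1152;\ 576;\ 192$ & $97;\ 49;\ 17$\\
\hline $S_4,S_4$ & $S_4$ & at most $48$ & not large\\
\hline $A_5,A_5$ & $1$ & $7200$ & $601$\\
\hline $A_5,A_5$ & $A_5$ & $60$ or $120$ & $6$ or $11$\\
\hline
\end{tabular}
\end{center}

It remains to exclude $g=49$. In that case $G$ is the full preimage of the pairs in $S_4\times S_4$ of equal sign, which is the rotation group $[3,4,3]^+$ of the 24-cell \cite{CS}. So $S^3/G$ is the double of a Coxeter tetrahedron, and $\Gamma$ is the 1-skeleton of that tetrahedron. Exactly two edges are labelled $3$, and they are opposite.

Let $B$ be the set of edges which receive an odd number of cone points. By Lemma \ref{parity}, $B$ meets every cycle in an even number of edges. Hence $B$ is the set of edges joining some set of vertices to its complement. There are four cone points, so $|B|$ is even. Thus $B$ is empty or is the complement of a pair of opposite edges. In either case $B$ contains both edges labelled $3$ or neither. This is impossible, because there is exactly one cone point of order $3$.
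\end{proof}

\section{List of large actions with three cone points}\label{three}

\begin{proposition}\label{B}
In Case (B), $(g,|G|)$ is $(6,120)$, $(11,120)$, $(73,1152)$, or $((b-1)^2,8b^2)$ with $b\ge3$.
\end{proposition}

\begin{proof}
\emph{Step 1: an invariant 3-sphere.} Since $a,b\ge2$, the fixed spaces of $x,y,z$ in $V\otimes\nu$ have codimensions $2,3,3$. By Lemma \ref{scott} there is a unit vector $e$ on which $G$ acts by $\nu$. We regard $G$ as a subgroup of the group $O(4)$ of $e^\perp$. Then $K=G\cap SO(4)$.

Let $p,q\in\Sigma$ be the points with stabilizers $\langle y\rangle$ and $\langle z\rangle$. They lie in $S^3$, because $y$ and $z$ reverse $e$. On $e^\perp$, the eigenvalues of $y$ are $1,-1,\zeta_{2a}^{\pm1}$, and those of $z$ are $1,-1,\zeta_{2b}^{\pm1}$.

\medskip
\emph{Step 2: the elements of $G\setminus K$.} The group $K$ is generated by elements with fixed points in $S^3$. So the underlying 3-manifold of $S^3/K$ is simply connected \cite{Ar}, and in particular is a homology sphere. The group $G/K$ acts on it by an involution, which fixes the images of $p$ and $q$. These images are distinct.

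Near $p$, in coordinates $(w,t)\in\C\times\R$, the element $y$ is $(w,t)\mapsto(\zeta_{2a}w,-t)$. In the quotient coordinates $(w^a,t)$ the involution is therefore $-1$, and the image of $p$ is an isolated fixed point. By Smith theory \cite{Br}, the fixed set is a mod $2$ homology sphere. Hence it consists of the images of $p$ and $q$ alone.

Every element of $G\setminus K$ fixes a point of $S^3$, and such a point maps to a fixed point of the involution. We conclude:

\begin{quote}
$(*)$ A point of $S^3$ fixed by an element of $G\setminus K$ has cyclic stabilizer. Every element of $G\setminus K$ is conjugate to an odd power of $y$ or $z$. In particular, $G$ contains no reflection.
\end{quote}

Now let $L,R,F$ be the groups associated with $K$. Conjugation by $y$ shows that $L\cong R$.

\medskip
\emph{Step 3: $L$ is cyclic or dihedral.} All elements of order at least $3$ in $L$ have a common axis, and the same holds in $R$. So the simple rotations of order at least $3$ in $K$ lie in one maximal torus of $SO(4)$. Their rotation planes are among two orthogonal planes $\Pi_1,\Pi_2$. There is at least one such rotation, namely $z^2$ or $x$. Hence $G$ preserves the pair $\{\Pi_1,\Pi_2\}$.

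For type $(3,4,4)$, the normal closure of $x$ has order at most $9$, and the quotient has order at most $4$. But (\ref{big}) requires $|G|>48$.

For type $(2,6,2b)$, the elements $y$ and $z$ preserve the rotation planes of their squares, so $G$ preserves each $\Pi_i$. Then $\langle y^2,z^2\rangle$ is normal of order at most $3b$, and the quotient has order at most $4$. Thus $|G|\le12b$. But (\ref{big}) requires $|G|>48b/(6-b)\ge16b$.

For type $(2,4,2b)$, inequality (\ref{big}) reads $|G|>8b$. Let $A$ be the normal closure of $z^2$. The quotient $G/A$ is generated by the images of $x$ and $z$, whose squares are trivial and whose product has order dividing $4$. So $|G/A|\le8$.

If $G$ preserved each $\Pi_i$, we would have $|A|=b$ and $|G|\le8b$. So some element interchanges the planes, and $A\cong\Z_b\times\Z_b$. The group $G/A$ permutes the four oriented planes $\pm\Pi_1,\pm\Pi_2$. The element $z$ preserves both planes and reverses the orientation of exactly one. Together with an element interchanging the planes, it generates a permutation group of order $8$. Hence $|G|=8b^2$, and $2g-2=\mu|G|$ gives $g=(b-1)^2$.

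\medskip
\emph{Step 4: $L$ is polyhedral and $F=L$.} Now $\bar K$ is the graph of an isomorphism $L\to R$.

Suppose this isomorphism is induced by a conjugation in $SO(3)$. In suitable coordinates, $K$ consists of maps $v\mapsto\pm lvl^{-1}$. The real axis is then the only $K$-invariant line in $\R^4$, so $G$ preserves it. The stabilizer of $1\in S^3$ has index at most $2$ in $G$, so it is not cyclic. By $(*)$ it lies in $K$, and therefore equals $K$.

Thus $K$ fixes both $1$ and $e$. By Corollary \ref{theta}(1), the three edges receive numbers of cone points of the same parity. These numbers add up to four, so all are even, and $K$ has type $(2,2,3,3)$. Hence $\mu=1/6$ and $2|L|=|G|>48$, which gives $(g,|G|)=(11,120)$.

Otherwise $L\cong A_5$ and the isomorphism is the outer one. Then $K$ is $A_5$ or $A_5\times\{\pm1\}$, where $A_5$ is the rotation group of a regular 4-simplex. By Schur's lemma, the normalizer of this $A_5$ in $O(4)$ is $S_5\times\{\pm1\}$. It has order $240$ and contains reflections, so by $(*)$ the group $G$ is a proper subgroup of it. Hence $K=A_5$ and $|G|=120$.

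The simple rotations in this $A_5$ have order $2$ or $3$. So $K$ has type $(2,2,2,3)$ or $(2,2,3,3)$, and $g=6$ or $11$.

\medskip
\emph{Step 5: $L$ is polyhedral and $F\ne L$.} By Lemma \ref{quat}, $-1\in K$. By $(*)$, no element of $G\setminus K$ can then have $\theta=0$ or $\theta=\pi$. If $a$ were odd, $y^a$ would have $\theta=\pi$. So $a$ is even, and likewise $b$ is even.

Take $h(v)=l\bar vr^{-1}$ in $G\setminus K$. If left multiplication by $u$ belongs to $K$, then $uh\in G\setminus K$ has trace $-2\re(ulr)$, by (\ref{trace}). By Lemma \ref{quat} these $u$ span the quaternions, so some element of $G\setminus K$ has nonzero trace. By $(*)$, this excludes type $(3,4,4)$.

The type is therefore $(2,4,2b)$, with $b\ge4$ even. Since $z^2$ projects to an element of order $b$ in $L$, we get $b=4$ and $L\cong S_4$. So $F$ is $1$, $\Z_2$ or $S_3$.

If $F=1$, then $K$ contains left multiplication by every unit quaternion lying over $L$. Since $h^2\in K$, formula (\ref{trace}) shows that $u=(lr)^{-1}$ is such a quaternion. Then $uh$ has $\theta=\pi$, a contradiction.

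If $F=S_3$, then $F$ is the quotient of $K$ by its largest normal 2-subgroup, so $z$ induces an automorphism of $F$. The square of this automorphism is conjugation by the image of $z^2$. That image is a transposition, since $z^2$ projects to an element of order $4$ in $S_4$. But conjugation by a transposition is not a square in $\operatorname{Aut}(S_3)\cong S_3$.

So $F=\Z_2$, $|K|=576$ and $|G|=1152$. As $\mu=1/8$, we get $g=73$.
\end{proof}

\begin{proposition}\label{Cc}
In Case (C), $G$ acts irreducibly on $V$ and $(g,|G|)=(5,80)$.
\end{proposition}

\begin{proof}
Since $\nu(x)\nu(y)\nu(z)=1$, at least two of the generators have $\nu\ne\pm1$. Call them $y$ and $z$, with orders $n_y\le n_z$. By (\ref{eig}), neither has the eigenvalue $-1$, and each fixes exactly one line. These lines pass through points $p,q\in\Sigma$ with stabilizers $\langle y\rangle$ and $\langle z\rangle$.

A $G$-invariant line would have to be $\R p$, and then $\langle y\rangle$ would have index at most $2$. By Lemma \ref{types} there is no such line.

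\emph{Suppose $V$ is reducible.} Then $V=\R^3\oplus\R^2$ with $\R^3$ irreducible. As $y$ and $z$ generate $G$ and have no eigenvalue $-1$, we have $G\subset SO(3)\times SO(2)$. The image $P$ of $G$ in $SO(3)$ is polyhedral. The points $p$ and $q$ lie on axes in $\R^3$, so the kernel $N$ of $G\to P$ fixes them. Hence $N\subset\langle y\rangle\cap\langle z\rangle$.

If $N=1$, then $G\cong P$ has a character of order at least $3$, so $|G|=12$. This is not large.

If $N\ne1$, the rotation of $\R^3$ given by $y$ has order $n_y/|N|<n_y$. By (\ref{eig}) its eigenvalues are $1,\nu(y)^{\pm1}$. So $n_y$ is $|N|$ times the order of $\nu(y)$, and the same holds for $z$. In particular $n_y$ and $n_z$ are composite and at least $6$. By Lemma \ref{types}, $n_y=6$. Thus $|N|=2$ and $\nu(y)$ has order $3$. Then $\nu^2$ is a character of $P$ of order divisible by $3$, so $P\cong A_4$ and $|G|=24$. This is not large either.

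\emph{So $V$ is irreducible.} Its dimension is odd, so it remains irreducible over $\C$. Hence $5$ divides $|G|$, and $|G|>25$. The groups $A_5,S_5,A_6,S_6$ have no character of order at least $3$. By Theorem \ref{so5}, $G$ embeds in $\Z_2^4\rtimes S_5$.

The image of $G$ in $S_5$ is transitive, so it is $\Z_5$, $D_5$, $\Z_5\rtimes\Z_4$, $A_5$ or $S_5$. An element of order $5$ acts irreducibly on $\Z_2^4$. So $G\cap\Z_2^4$ is either trivial or all of $\Z_2^4$, and it lies in the commutator subgroup of $G$. Thus $\nu$ factors through the image in $S_5$, and there are two possibilities. Either this image is $\Z_5\rtimes\Z_4$ and $\nu$ has order $4$, or it is $\Z_5$ and $G=\Z_2^4\rtimes\Z_5$.

Suppose $\nu$ has order $4$. Then $\nu(y),\nu(z)\in\{\pm i\}$, so the type is $(2,4,4k)$ or $(3,4,4)$, and $n_y=4$. By (\ref{eig}), the fixed spaces of $x,y,z$ in $V\otimes\nu^{-1}$ have codimensions at most $2,3,4$. Their sum is less than $10$, so Lemma \ref{scott} gives an invariant complex line, a contradiction.

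So $|G|=80$. Its elements have orders $1$, $2$ and $5$. By Lemma \ref{types} the type is $(2,5,5)$, and $g=5$.
\end{proof}

We can now derive the results of the introduction.

\begin{proof}[Proof of Theorems \ref{max} and \ref{list}]
By Propositions \ref{cases}, \ref{A}, \ref{B} and \ref{Cc}, every large action appears in the table of Theorem \ref{list}.

The entries of order $12(g-1)$ occur already in $S^3$, by \cite[Theorem 1.1]{WWZZ1}. The other entries occur by Examples \ref{milnor}, \ref{coxeter} and \ref{pentagon}. Example \ref{milnor} also gives order $8(g+1)$ in every genus. Taking the largest order in each genus gives Theorem \ref{max}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{full}]
Let $\hat G\subset O(5)$ be finite and leave $\Sigma$ invariant. The elements which preserve the orientations of both $S^4$ and $\Sigma$ form a normal subgroup $G$ of index at most $4$. So $E^4_g\le4\,OE^4_g$. The examples of Section \ref{examples} attain this bound for $g\ne241$, and give $E^4_{241}\ge7744$.

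Suppose $g=241$ and $|\hat G|>7744$. Then $|G|>8(g+1)$, and we are in Case (A). By Proposition \ref{A}, $G$ is the full preimage of $S_4\times A_5$ in $SO(4)$, up to the order of the factors. Its fixed space in $V$ is a line, so $\hat G\subset O(4)\times O(1)$.

The groups $S_4$ and $A_5$ are not isomorphic, and each is its own normalizer in $SO(3)$. So $G$ is its own normalizer in $O(4)$. Hence $|\hat G|\le2\cdot2880<7744$, a contradiction.
\end{proof}

\section{Examples}\label{examples}

The surfaces in this section are classical, and we only need to count their symmetries.

Suppose $\Sigma\subset S^3$ is invariant under a group $H\subset O(4)$ in which some element reverses the orientation of $\Sigma$. In $S^4$, the surface is invariant under $H\times O(1)$, of order $2|H|$. The subgroup preserving both orientations has order $|H|/2$. This applies to the first two examples.

\begin{example}\label{milnor}
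Let $f$ be a weighted homogeneous polynomial on $\C^2$ with an isolated singularity of Milnor number $g$. Put $\Sigma=\{\re f=0\}\cap S^3$. This is the union of two opposite pages of the Milnor fibration \cite{Mi}, so it is a smooth connected surface of genus $g$.

Take $f=z^m-w^n$, so that $g=(m-1)(n-1)$. The surface is invariant under the maps sending $(z,w)$ to
\[
(\zeta_mz,w),\qquad(z,\zeta_nw),\qquad(\bar z,w),\qquad(z,\bar w),\qquad(\zeta_{2m}z,\zeta_{2n}w).
\]
They generate a group of order $8mn$, and the third map reverses the orientation of $\Sigma$. If $m=n$, we may also interchange $z$ and $w$. These are the symmetries of Lawson's minimal surfaces \cite{La}. The choice $m=2$, $n=g+1$ gives $|H|=16(g+1)$. The choice $m=n=k+1$ gives $g=k^2$ and $|H|=16(k+1)^2$.

Next take Klein's icosahedral form $f=zw(z^{10}+11z^5w^5-w^{10})$, for which $g=11^2=121$. The surface is invariant under the binary icosahedral group, the scalar $\zeta_{24}$ and complex conjugation. Together these give $120\cdot12\cdot2=2880$ symmetries. The scalar interchanges the two sides of $\Sigma$, and so reverses its orientation. For related minimal surfaces, see \cite{BWW}.
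\end{example}

\begin{example}\label{coxeter}
Let $W$ be a finite reflection group of $\R^4$ with linear Coxeter diagram $[m_{12},m_{23},m_{34}]$. Let $t_1,\dots,t_4$ be the inner products with the inward unit normals of the walls of a chamber.

Each equation in the table below cuts out a quadrilateral in the chamber of $S^3$. This quadrilateral meets all four walls and misses the vertices. Its images under $W$ form a connected surface, whose creases we round off equivariantly. The Euler characteristic is $\frac12|W|\bigl(\sum 1/m_{ij}-2\bigr)$, where the sum is over the four edges crossed.

If the diagram is symmetric, the isometry $\sigma$ of the chamber exchanging $t_i$ and $t_{5-i}$ also preserves the surface. In all cases the reflections reverse its orientation.

\begin{center}
\begin{tabular}{|c|c|c|c|c|}
\hline $W$ & quadrilateral & $H$ & $|H|$ & $g$\\
\hline $[3,3,3]$ & $t_1+t_2=t_3+t_4$ & $\langle W,\sigma\rangle$ & $240$ & $6$\\
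\hline $[5,3,2]$ & $t_1+t_2=t_3+t_4$ & $W$ & $240$ & $11$\\
\hline $[4,3,3]$ & $t_1+t_2=t_3+t_4$ & $W$ & $384$ & $17$\\
\hline $[3,4,3]$ & $t_1+t_2=t_3+t_4$ & $\langle W,\sigma\rangle$ & $2304$ & $73$\\
\hline $[3,4,3]$ & $t_1+t_4=t_2+t_3$ & $\langle W,\sigma\rangle$ & $2304$ & $97$\\
\hline $[5,3,3]$ & $t_1+t_2=t_3+t_4$ & $W$ & $14400$ & $601$\\
\hline
\end{tabular}
\end{center}

This is the pattern of the surfaces of Karcher, Pinkall and Sterling \cite{KPS}. The surfaces of genus $6$ and $73$ are smooth versions of Coxeter's regular skew polyhedra $\{4,6\,|\,3\}$ and $\{4,8\,|\,3\}$ \cite{Co}.
\end{example}

\begin{example}\label{pentagon}
Index the coordinates of $\R^5$ by $\Z_5$, and put
\[
\Sigma=\Bigl\{v\in S^4:\ \sum_j\zeta_5^{\,j}v_j^2=0\Bigr\}.
\]
No two fifth roots of unity are opposite, so each point of $\Sigma$ has at least three nonzero coordinates. Any three of the vectors $(1,\zeta_5^{\,j})\in\R\times\C$ are linearly independent over $\R$. So $\Sigma$ is cut out transversely, and is a smooth orientable surface.

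The quotient of $\Sigma$ by the $32$ sign changes is a pentagon, with one side on each coordinate hyperplane. Hence $\Sigma$ is connected, with Euler characteristic $32-5\cdot16+5\cdot8=-8$ and genus $5$. It is a smooth form of Coxeter's surface made of squares of the 5-cube \cite{Co}.

The sign changes and the permutations $j\mapsto\pm j+c$ generate a symmetry group of order $320$. The even sign changes and the cyclic permutations generate a subgroup of $SO(5)$ of order $80$. This subgroup multiplies the defining function by fifth roots of unity. So it preserves the normal orientation, and hence the orientation of $\Sigma$. Its normal character has order $5$, which is impossible for a surface lying in a great 3-sphere.
\end{example}

\end{document}
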